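\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Isolated orderings of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mapping class group of a surface with one boundary
component, of any genus and with any number of punctures, has a
left-ordering whose positive cone is finitely generated as a semigroup.
Its space of left-orderings therefore has isolated points. In genus zero
this is the theorem of Dubrovina and Dubrovin on braid groups. In genus at
least two we obtain infinitely many such orderings up to automorphism, as
well as an isolated circular ordering of the group of
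orientation-preserving automorphisms of a closed surface group. The method
also covers surfaces with two boundary components and an even number of
punctures.
\end{abstract}
\maketitle


\section{Introduction}

By an \emph{ordering} of a group we always mean a total order invariant
under left multiplication. The orderings of a given group form a compact
space \cite{Sikora}, whose isolated points are those that can be recognized
from the signs of finitely many elements. The strongest way of being
isolated is to have a \emph{finitely generated positive cone}, that is, for
the elements greater than the identity to form a finitely generated
semigroup. It is in general difficult to decide whether a given group has
such orderings; see \cite[\S2.2]{DNR} and the introduction of \cite{Ito3}.

The first examples with infinitely many orderings were the braid groups,
for which Dubrovina and Dubrovin \cite{DD} found a finitely generated
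positive cone. Later examples include torus knot groups
\cite{Navas,Ito1}, various amalgamated products \cite{Ito2,Ito3}, groups
with triangular presentations \cite{Dehornoy}, and the groups
$F_{2h}\times\Z$ \cite{MR,MMRT,Su}. Matsumoto \cite{Matsumoto} showed that
$B_3$ has infinitely many isolated orderings up to automorphism.

Braid groups are the mapping class groups of punctured disks, and the
mapping class group of any surface with nonempty boundary is orderable
\cite{RW,SW}. It is thus natural to ask whether the theorem of Dubrovina
and Dubrovin survives in higher genus. There are strong rigidity results
for the actions of these groups on the circle and on the line
\cite{MW,CG,BCG}, but to our knowledge it was not known, for any surface of
genus at least two, whether the space of orderings has an isolated point or
is a Cantor set. We answer this question for surfaces with one boundary
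component.

Let $\Sigma^b_{g,n}$ be the oriented surface of genus $g$ with $b$ boundary
components and $n$ punctures; we omit $n$ when it is zero. Mapping classes
fix the boundary pointwise and may permute the punctures.

\medskip

\noindent{\bf Theorem.} {\em Let $2g+n\geqslant 2$. The group
$\Mod(\Sigma^1_{g,n})$ has a finitely generated positive cone, and so does
$\Mod(\Sigma^2_{g,n})$ if $n$ is even. For $g\geqslant2$, each of these
groups has infinitely many such cones, no two of which are related by an
automorphism.}

\medskip

Dividing by the boundary twist gives the following consequence.

\medskip

\noindent{\bf Corollary.} {\em For $g\geqslant 2$, the group
$\mathrm{Aut}^+(\pi_1\Sigma^0_g)$ has an isolated circular ordering.}

\medskip

Our starting point is the work of Navas and Wiest \cite{NW}, who proved
that the Nielsen-Thurston orderings of braid groups are never isolated.
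They identify the convex subgroups of these orderings as stabilizers of
geodesic segments, and they perturb an ordering either by conjugating it or
by changing it on a convex subgroup. An important role is played by
\emph{property~S}: positive twists push all geodesics in the same
direction. We use these ingredients for the opposite purpose. The
stabilizer of an arc is convex, so we may order it as we please. If the
twist about the boundary of the cut surface is made negative and cofinal,
as it is in \cite{DD}, then property~S allows us to pass finite generation
from the stabilizer to the whole group.

In genus zero this step can be iterated, and it reproves the theorem of
Dubrovina and Dubrovin. In higher genus, cutting along a nonseparating arc
creates a second boundary component, and hence a second central twist. A
central element of this kind tends to make orderings flexible
(Example~\ref{E:product}). We dispose of it by a step of a different
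nature. We cap off the new boundary component, and we order the kernel of
the capping homomorphism, which is a copy of $F_{2h}\times\Z$, by means of
a Fuchsian action. The point is to choose an action which is \emph{not}
invariant under the mapping class group. This lack of invariance produces
the one relation needed for finite generation.

The method does not apply to three or more boundary components, nor to two
boundary components and an odd number of punctures. These cases are left
open, and we comment on them at the end.


\section{Background on orderings and the Nielsen-Thurston action}
\label{S:background}

We identify an ordering with its positive cone $P$, so that $f\prec g$
means $f^{-1}g\in P$. If $P$ is finitely generated, then the smallest of
its generators is the \emph{least positive element}; it belongs to every
nontrivial convex subgroup. A central element is \emph{cofinal} if every
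element of the group lies between two of its powers. Reversing an ordering
affects neither finite generation, nor convexity, nor cofinality.

Suppose that $G$ acts transitively on a totally ordered set $\Omega$,
preserving the order. Let $H$ be the stabilizer of $x\in\Omega$, and $P_H$
a positive cone of $H$. Then
$$P=\{g\in G: gx>x\}\cup P_H$$
is a positive cone of $G$ for which $H$ is convex. We call it the
\emph{convex extension} of $P_H$. When $H$ is normal and $\Omega$ is the
ordered group $G/H$, this is the usual lexicographic ordering.

Now let $\Sigma=\Sigma^1_{g,n}$ with $2g+n\geqslant2$, and
$G=\Mod(\Sigma)$. We use the Nielsen-Thurston action of \cite{SW}, with the
boundary turned into a cusp. Give the interior $S$ of $\Sigma$ a complete
hyperbolic metric of finite area, and call the cusp corresponding to
$\partial\Sigma$ the \emph{base cusp}. Identify the universal cover with
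the upper half-plane, so that $\infty$ lies over the base cusp and has its
stabilizer generated by $y\mapsto y+1$. An element of $G$ is represented by
a homeomorphism which is the identity near the base cusp, and this has a
unique lift which is the identity on a horoball at $\infty$. The boundary
values of these lifts define an action of $G$ on $\R$ by increasing
homeomorphisms. The boundary twist $T_\partial$ acts as $y\mapsto y\pm1$.

For $y\in\R$, let $\gamma_y$ be the projection to $S$ of the vertical
geodesic from $\infty$ to $y$. Two points give the same oriented geodesic
exactly when they differ by an integer, and $\gamma_{fy}$ is the geodesic
representative of $f(\gamma_y)$ for $f\in G$. Let $\mathcal A$ be the set
of $y$ for which $\gamma_y$ is a simple arc ending in a cusp. We call
$y\in\mathcal A$ a \emph{loop} if $\gamma_y$ ends in the base cusp. We set
$$\Omega=\begin{cases}
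\{y\in\mathcal A:\gamma_y\text{ is nonseparating}\}&\text{if }n=0,\\
\{y\in\mathcal A:\gamma_y\text{ ends in a puncture of }\Sigma\}
&\text{if }n\geqslant1.\end{cases}$$
All points of $\mathcal A-\Omega$ are loops. By the change of coordinates
principle \cite[\S1.3]{FM}, and because $T_\partial$ is a unit translation,
$G$ is transitive on $\Omega$ and has finitely many orbits on $\mathcal A$.

For $y\in\mathcal A$, the mapping classes supported outside a regular
neighborhood of $\gamma_y\cup\partial\Sigma$ fix $y$. Together with
$T_\partial$ they generate the stabilizer of the oriented arc $\gamma_y$,
so they form the whole stabilizer $G_y$. In particular $G_y$ is finitely
generated. For $y\in\Omega$ the complement of this neighborhood is
$$\Sigma'=\Sigma^2_{g-1}\quad\text{if }n=0,\qquad
\Sigma'=\Sigma^1_{g,n-1}\quad\text{if }n\geqslant1,$$
and $G_y\cong\Mod(\Sigma')$ by \cite{PR}.

We shall need the following form of property~S. It holds for one of the two
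conventions on the direction of Dehn twists, which we adopt.

\begin{lem}\label{L:twist}
Let $t=\prod T_{a_i}^{\epsilon_i}$, where the $a_i$ are disjoint simple
closed geodesics and $\epsilon_i=\pm1$. Let $\widetilde a$ be a lift of
$a_j$, with endpoints $p<q$, which no other lift of these curves separates
from $\infty$. Then for all $y\in(p,q)$ the sequence $t^Ny$ tends to $q$ if
$\epsilon_j=1$, and to $p$ if $\epsilon_j=-1$.
\end{lem}

\noindent{\bf Proof.} Remove thin collars of all the lifts of the $a_i$.
The lift of $t$ is the identity on the region containing the horoball at
$\infty$. On the region just below $\widetilde a$, it coincides with a deck
transformation $\varphi$ with axis $\widetilde a$, whose direction is given
by $\epsilon_j$. The limit set of that region meets $(p,q)$ and is
$\varphi$-invariant, so every $y\in(p,q)$ lies between two of its points.
On these points $t^N$ agrees with $\varphi^N$. \hfill$\Box$

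\medskip

In particular, for every simple closed geodesic $a$ and every
$y\in\mathcal A$,
\begin{equation}\label{E:S}
T_a\,y\geqslant y,\quad\text{with equality if and only if }
\gamma_y\cap a=\emptyset.
\end{equation}


\section{Convex extensions with finitely generated positive cone}

Let $G$ act on a totally ordered set $\Omega$, preserving the order. We say
that the action has \emph{finite type chains} if there is a $G$-invariant
set $\mathcal E$ of increasing pairs, consisting of finitely many orbits,
such that any $u<v$ are joined by a sequence $u=y_0<y_1<\dots<y_r=v$ in
$\Omega$ with all $(y_{i-1},y_i)$ in $\mathcal E$.

Our first criterion is an abstract version of the change of sign in
\cite{DD}. For $B_3$, the identity used in its proof is close to the ones
in \cite{Navas} and \cite[\S3]{Su}.

\begin{thm}\label{T:stab}
Suppose that $G$ acts transitively on $\Omega$ with finite type chains, and
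let $H$ be the stabilizer of $x\in\Omega$. Suppose that $H$ has a finitely
generated positive cone $P_H$, containing an element $z$ which is central
and cofinal in $H$, such that
\begin{enumerate}
\item $zy\leqslant y$ for all $y\in\Omega$;
\item each bounded interval of $\Omega$ contains only finitely many fixed
points of $z$, and between any two fixed points there is a point moved by
$z$.
\end{enumerate}
Then the convex extension $P$ of $P_H$ is finitely generated.
\end{thm}

\noindent{\bf Proof.} Choose a finite set $E\subset G$ such that the pairs
$(x,ex)$, for $e\in E$, represent the orbits of $\mathcal E$. If $gx>x$,
take a chain from $x$ to $gx$ and write its terms as $g_ix$, with $g_0=1$
and $g_r=g$. Then $g_{i-1}^{-1}g_i\in HEH$, so $g$ is a product of elements
of $HEH$. It is therefore enough to find, for each $e\in E$, a finitely
generated subsemigroup of $P$ containing $HeH$.

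By (2), some point of $(x,ex]$ is moved by $z$, and by (1) its images under
the positive powers of $z$ are infinitely many points of $(x,ex)$. Using
(2) again, we can choose $y\in(x,ex)$ which is fixed neither by $z$ nor by
$eze^{-1}$. Write $e=ab$ with $ax=y$, and put
$$u=a^{-1}z^{-1}a,\qquad v=bz^{-1}b^{-1}.$$
The inequalities $x<y<ex$ say that $a$ and $b$ lie in $P$. The element
$z^{-1}$ moves both $ax=y$ and $b^{-1}x=e^{-1}y$ strictly upwards, which
says that $u$ and $v$ lie in $P$.

As $z$ is central and cofinal in $H$, any $h,h'\in H$ can be written
$h=pz^{-i}$ and $h'=z^{-j}p'$ with $p,p'\in P_H$ and $i,j\geqslant0$. Then
$$heh'=p\,(z^{-i}a)(bz^{-j})\,p'=p\,a\,u^i\,v^j\,b\,p'.$$
Thus $HeH$ lies in the semigroup generated by $P_H$ and $a,b,u,v$.
\hfill$\Box$

\medskip

Our second criterion concerns normal convex subgroups. Here finite
generation, and even isolation, may be lost.

\begin{example}\label{E:product}\rm
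Let $K$ be an ordered group with a positive central cofinal element $z$.
Order $K\times\langle s\rangle$ lexicographically, with $K$ convex and $s$
positive. For $N\geqslant1$, the retraction onto $K$ sending $s$ to $z^N$
has infinite cyclic kernel, and it defines another lexicographic ordering,
for which this kernel is convex. These orderings are pairwise distinct, and
they converge to the first one as $N\to\infty$.
\end{example}

We now show that the difficulty disappears once the quotient acts
nontrivially on the homology of $K/\langle z\rangle$. Recall that if $z$ is
positive, central and cofinal in $K$, then the function defined by
$z^{[k]}\preceq k\prec z^{[k]+1}$ is a quasimorphism. Its homogenization
$\tau(k)=\lim[k^j]/j$ is the \emph{translation number}. It satisfies
$\tau(k^jz^m)=j\tau(k)+m$, and $\tau(k)>0$ implies $k\succ1$. For
$\chi\in\Hom(K/\langle z\rangle,\Z)$, the formula
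$A_\chi(k)=kz^{\chi(k)}$ defines an automorphism of $K$ fixing $z$.
Transporting the ordering by $A_\chi$ replaces $\tau$ by $\tau-\chi$.

\begin{thm}\label{T:kernel}
Let $1\to K\to G\to Q\to1$ be exact, and let $z\in K$ be central in $G$.
Suppose that
\begin{enumerate}
\item $K$ has a finitely generated positive cone $P_K$ for which $z$ is
positive and cofinal;
\item $Q$ has a finitely generated positive cone $P_Q$ whose least element
acts nontrivially on $\Hom(K/\langle z\rangle,\Z)$.
\end{enumerate}
Then for some $\chi$, the lexicographic positive cone of $G$ built from
$P_Q$ and $A_\chi(P_K)$ is finitely generated.
\end{thm}

\noindent{\bf Proof.} Let $\sigma\in G$ be a lift of the least element
$q_0$ of $P_Q$, and choose $\chi$ which is not invariant under conjugation
by $\sigma$. The functions $\tau$ and $\tau-\chi$ cannot both be invariant.
After replacing $P_K$ by $A_\chi(P_K)$ if necessary, we may thus assume
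that $\tau(k)\neq\tau(\sigma^{-1}k\sigma)$ for some $k\in K$. Passing to a
positive or negative power of $k$, we make
$\tau(k)-\tau(\sigma^{-1}k\sigma)$ greater than $2$. Multiplying $k$ by a
power of $z$, we then obtain
$$\tau(k)>0\qquad\text{and}\qquad\tau(\sigma^{-1}k\sigma)<-1.$$
Hence both $k$ and $p=z^{-1}\sigma^{-1}k^{-1}\sigma$ belong to $P_K$. We
have $\sigma z^{-1}=k\sigma p$, and since $z$ is central it follows that
$$\sigma z^{-j}=k^j\sigma p^j\qquad\text{for all }j\geqslant0.$$

Let $M$ be the semigroup generated by $P_K$, by $\sigma$, and by one lift
of each of the finitely many generators of $P_Q$. It is finitely generated
and consists of positive elements. Every element of $K$ lies in some
$z^{-j}P_K$, so the last formula shows that $\sigma K\subset M$. Finally,
let $g\in G$ have image $q\in P_Q$. By minimality of $q_0$, the element
$q_0^{-1}q$ is positive or trivial, so it has a lift $g'\in M\cup\{1\}$.
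Then $g\in\sigma Kg'\subset M$. \hfill$\Box$


\section{Increasing chains of arcs}

We return to the notation of Section~\ref{S:background}. The aim of this
section is to prove the following result.

\begin{thm}\label{T:chains}
The action of $\Mod(\Sigma^1_{g,n})$ on $\Omega$ has finite type chains.
\end{thm}

We first build chains in the larger set $\mathcal A$. The next lemma is a
version of one due to Honda, Kazez and Mati\'c \cite[\S5]{HKM}, and its
proof is the surgery used in \cite{HPW}.

\begin{lem}\label{L:surgery}
Any two points $u<v$ of $\mathcal A$ are joined by an increasing sequence
in $\mathcal A$ in which the arcs of consecutive terms do not cross.
\end{lem}

\noindent{\bf Proof.} We use induction on the number $i(\gamma_u,\gamma_v)$
of crossings, there being nothing to do if it is zero. Descend the vertical
geodesic from $\infty$ to $v$ until it first meets a lift of $\gamma_u$.
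Let $w<v$ be the left endpoint of that lift. Since $\gamma_u$ is simple,
the lift does not cross the vertical geodesic ending at $u$, and so
$u\leqslant w$.

The arc $\gamma_w$ is homotopic to the path which follows $\gamma_v$ up to
its first crossing with $\gamma_u$, and then follows $\gamma_u$ into a
cusp. This path is embedded, so $w\in\mathcal A$. It can be pushed off
$\gamma_u$, so $i(\gamma_u,\gamma_w)=0$. It can also be perturbed so as to
meet $\gamma_v$ only at crossings of $\gamma_u$ and $\gamma_v$ other than
the first, so $i(\gamma_w,\gamma_v)<i(\gamma_u,\gamma_v)$. In particular
$w\neq u$, and we apply the induction hypothesis to $w<v$. \hfill$\Box$

\medskip

It remains to get around the terms which are not in $\Omega$. For a loop
$y$, let $y^-<y<y^+$ be the two nearest points whose arc is the reverse of
$\gamma_y$. We call the intervals $(y^-,y)$ and $(y,y^+)$ the \emph{wedges}
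of $y$. They consist of the geodesics leaving the base cusp on one or the
other side of $\gamma_y$. Each of these two sides either bounds a
once-punctured monogon, or is parallel to a simple closed geodesic, which
we denote by $a^-$ or $a^+$ respectively. If $y\notin\Omega$ and both
geodesics exist, then they are disjoint.

The first assertion below is the familiar description of the gaps between
simple geodesics \cite{McShane}.

\begin{lem}\label{L:wedge}
Let $y\in\mathcal A-\Omega$, and let $W$ be one of its wedges.
\begin{enumerate}
\item If the corresponding side bounds a once-punctured monogon, then
$W\cap\mathcal A$ is a single point. Otherwise
$W\cap\mathcal A\subset(p,q)\subset W$, where $p,q$ are the endpoints of a
lift of the corresponding geodesic $a^\pm$, and no other lift of $a^-$ or
$a^+$ separates this lift from $\infty$.
\item The set $W\cap\Omega$ is nonempty.
\end{enumerate}
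\end{lem}

\noindent{\bf Proof.} (1) Consider the region between this side of
$\gamma_y$ and the closed geodesic, or else the monogon. It has one spike
going into the base cusp. Its lift with this spike at $\infty$, above $W$,
is bounded by a chain of lifts of $\gamma_y$ with successive ideal vertices
$v_j$ ($j\in\Z$), and by a lift of the closed geodesic if there is one.
Here $v_0=\infty$, the points $v_{\pm1}$ are the endpoints of $W$, and a
deck transformation $\varphi$ sends $v_j$ to $v_{j+1}$. The $v_j$
accumulate at the fixed points $p\leqslant q$ of $\varphi$, which coincide
in the case of a monogon.

Let $w\in W-[p,q]$. Replacing $\varphi$ by its inverse and renumbering if
necessary, the points $v_0,v_1,w,\varphi(w)$ occur in this order around the
circle. So the geodesic from $v_0$ to $w$ crosses its image under
$\varphi$, and $\gamma_w$ is not simple. If $p=q$, this point gives the arc
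to the puncture of the monogon. If $p<q$, neither point lies over a cusp.
This proves (1).

(2) Let $R$ be the component of $S-\gamma_y$ on the given side. If $n=0$,
then $\gamma_y$ separates and $R$ has positive genus, so $R$ contains a
nonseparating arc starting in the spike. If $R$ contains a puncture, we
join the spike to it inside $R$. In the remaining case $\gamma_y$
separates, $R$ has positive genus, and the punctures lie on the other side.
We then take an embedded path in $R$ from the spike to a point of
$\gamma_y$ which does not separate $R$, and continue it on the other side
to a puncture. The lift of this arc crosses just one lift of $\gamma_y$,
which is not vertical because the path is not parallel to the boundary of
$R$. Hence it ends in $W$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem~\ref{T:chains}.} Call a pair $u<v$ in
$\mathcal A$ \emph{tight} if $\gamma_u$ and $\gamma_v$ do not cross, and no
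point strictly between $u$ and $v$ has either of them, with either
orientation, as its arc. Then $v-u\leqslant1$, so the two oriented arcs
determine the pair up to a power of $T_\partial$. There are finitely many
topological types of pairs of noncrossing arcs, and hence finitely many
orbits of tight pairs. Each step of a sequence given by
Lemma~\ref{L:surgery} can be subdivided into tight ones, by inserting the
finitely many intermediate points which have one of its two arcs, up to
orientation.

Let $u<v$ be a tight pair with neither point in $\Omega$, so that
$v\in(u,u^+]$. We claim that $(u,v)$ meets $\Omega$. By
Lemma~\ref{L:wedge} there is a point $m\in(u,u^+)\cap\Omega$. If this side
of $\gamma_u$ bounds a monogon, then $m$ is the only point of $\mathcal A$
in the wedge, so $v=u^+>m$. Otherwise $u<p<v$ in the notation of that
lemma, and $T_{a^+}^{-N}m$ tends to $p$ by Lemma~\ref{L:twist}. This proves
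the claim. We choose one intermediate point of $\Omega$ for a
representative of each orbit of such pairs, and use its translates to
subdivide.

We have obtained a $G$-invariant set $\mathcal E_0$ of pairs, with finitely
many orbits, such that any two points of $\Omega$ are joined by an
increasing chain with steps in $\mathcal E_0$ and with the following
property. If a term $y$ is not in $\Omega$, then its two neighbors are in
$\Omega$, and they lie in the two wedges of $y$. For a given $y$, the
possible neighbors fall into finitely many orbits under $G_y$. As $G$ has
finitely many orbits on $\mathcal A$, it only remains to prove the
following statement.

\smallskip

{\em Let $y\in\mathcal A-\Omega$, and let $u\in(y^-,y)$ and $v\in(y,y^+)$
be points of $\Omega$. There is a finite set of increasing pairs in
$\Omega$ such that, for all $f,f'\in G_y$, the points $fu$ and $f'v$ are
joined by a chain whose steps are translates of these pairs.}

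\smallskip

We use a central element, much as in the connectivity arguments of
\cite{AABR}. Let $t=T_{a^-}T_{a^+}^{-1}$, a factor being omitted if its
side bounds a monogon. The group $G_y$ preserves each wedge and each of the
curves $a^\pm$, so $t$ is central in $G_y$. Let $B$ be a finite symmetric
generating set of $G_y$ containing the identity. By Lemmas~\ref{L:twist}
and~\ref{L:wedge}, for $N$ large enough we have $t^Nu\geqslant s^{-1}u$ and
$t^Nv\leqslant s^{-1}v$ for all $s\in B$. In other words,
$$u\leqslant st^Nu\qquad\text{and}\qquad st^Nv\leqslant v
\qquad(s\in B).$$
Write $f^{-1}=s_1\cdots s_r$ and $f'^{-1}=s'_1\cdots s'_r$ as words of the
same length in $B$, and put
$$u_j=fs_1\cdots s_j\,t^{jN}u,\qquad v_j=f's'_1\cdots s'_j\,t^{jN}v.$$
Since $t$ is central, $(u_{j-1},u_j)$ is a translate of $(u,s_jt^Nu)$, and
$(v_j,v_{j-1})$ is a translate of $(s'_jt^Nv,v)$. Moreover
$(u_r,v_r)=t^{rN}(u,v)$. After deleting repetitions,
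$$fu=u_0\leqslant\dots\leqslant u_r<v_r\leqslant\dots\leqslant v_0=f'v$$
is the required chain. \hfill$\Box$


\section{Fuchsian orderings of the disk-pushing subgroup}

Fix $h\geqslant1$, and write the interior of $\Sigma^1_h$ as the quotient
of the hyperbolic plane by a lattice $\Gamma<\mathrm{PSL}_2(\R)$ with one
cusp. The fundamental group of its unit tangent bundle is the preimage
$\widetilde\Gamma$ of $\Gamma$ in the universal cover of
$\mathrm{PSL}_2(\R)$. This group acts on the universal cover $\R$ of the
circle at infinity, and the class of the fiber is the central element
$\zeta\colon y\mapsto y+1$. As $\Gamma$ is free, we may fix a splitting
$\widetilde\Gamma=F\times\langle\zeta\rangle$ with $F\cong F_{2h}$.

Let $\Lambda\subset\R$ be the preimage of the set of parabolic points. It
is dense in $\R$, and it is a single orbit of $\widetilde\Gamma$. The
stabilizer of $x\in\Lambda$ is generated by a lift $c$ of a parabolic
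element. The fixed points of $c$ are those of $x+\Z$, and $c$ moves all the
other points in the same direction; we choose $c$ so that it moves them
down. In the unit tangent bundle, $c^{\pm1}$ is freely homotopic to a
closed horocycle with its tangent framing. By the Poincar\'e--Hopf formula,
$$c=w\,\zeta^{\pm(2h-1)},$$
where $w\in F$ is the boundary word. Note that $w$ is a product of
commutators and is not a proper power.

Let $k\geqslant1$ be prime to $2h-1$, and let
$K_k=F\times\langle\zeta^k\rangle$. Then $c$ generates
$\widetilde\Gamma/K_k\cong\Z/k$. Hence $K_k$ is transitive on $\Lambda$,
and the stabilizer of $x$ in $K_k$ is $\langle c^k\rangle$. Let $P_k$ be
the convex extension to $K_k$ of the cone generated by $c^k$.

The existence of finitely generated positive cones on $F_{2h}\times\Z$ is
due to Su \cite{Su}, following the construction of isolated orderings in
\cite{MR,MMRT}, and the use of $k$-fold covers to obtain infinitely many
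orderings appears in \cite{Matsumoto}. We give a proof because we need to
know the least element and the convex subgroups.

\begin{thm}\label{T:fuchsian}
The cone $P_k$ is finitely generated, its least element is $c^k$, and
$\zeta^k$ is positive and cofinal. Its only convex subgroups are
$\{1\}$, $\langle c^k\rangle$ and $K_k$.
\end{thm}

\noindent{\bf Proof.} Lift an ideal triangulation of the surface to the
hyperbolic plane; its vertices are all the parabolic points. Let
$\mathcal E$ consist of the pairs $u<v$ in $\Lambda$, with $v-u<1$, which
project to the two ends of an edge. There are finitely many orbits of such
pairs under $\widetilde\Gamma$, and hence under $K_k$. Take any $u<v$ in
$\Lambda$ with $v-u<1$. The geodesic joining their projections is either an
edge, or a diagonal of an ideal polygon made of finitely many triangles. In
the second case, the vertices on one side of the diagonal lift to an
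increasing chain from $u$ to $v$ with steps in $\mathcal E$. As $\Lambda$
is dense, the action has finite type chains, and Theorem~\ref{T:stab}
applies with $z=c^k$. The assertions on the least element and on $\zeta^k$
are clear.

Let $C$ be a convex subgroup strictly containing $\langle c^k\rangle$. Its
orbit $Cx$ is convex in $\Lambda$, has points on both sides of $x$, and is
invariant under $c^k$. It therefore contains $\Lambda\cap(x-1,x+1)$.
Applying elements of $C$, we see that it contains $\Lambda\cap(y-1,y+1)$
for every $y\in Cx$. Thus $Cx=\Lambda$ and $C=K_k$. \hfill$\Box$

\medskip

The groups $K_k$ are all isomorphic, but the ordered groups $(K_k,P_k)$ are
pairwise nonisomorphic. Indeed, the image of the least positive element in
the quotient by the center is $w^k$, and this determines $k$.


\section{Mapping class groups have isolated orderings}

We now carry out the two steps described in the introduction. The first is
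cutting along an arc.

\begin{thm}\label{T:cut}
Let $\Sigma=\Sigma^1_{g,n}$ with $2g+n\geqslant2$ and $(g,n)\neq(0,2)$. Let
$\Sigma'\subset\Sigma$ be as in Section~\ref{S:background}, and let $D$ be
the product of the twists about the boundary components of $\Sigma'$. Every
finitely generated positive cone of $\Mod(\Sigma')$ for which $D$ is
cofinal extends to a finitely generated positive cone of $\Mod(\Sigma)$ for
which $\Mod(\Sigma')$ is convex and $T_\partial$ is cofinal.
\end{thm}

\noindent{\bf Proof.} Reversing the orderings if necessary, we may assume
that $z=D^{-1}$ is positive. We apply Theorem~\ref{T:stab} to the action on
$\Omega$, with $H=G_x=\Mod(\Sigma')$. This action has finite type chains by
Theorem~\ref{T:chains}.

By \eqref{E:S}, we have $zy\leqslant y$ for all $y\in\Omega$, with equality
only when $\gamma_y$ misses the geodesics homotopic to $\partial\Sigma'$.
In that case $\gamma_y$ lies in the pair of pants which these geodesics cut
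off around $\gamma_x$, so it is $\gamma_x$ or, if $n=0$, its reverse. Thus
the fixed set of $z$ in $\Omega$ is $x+\Z$ if $n\geqslant1$, and
$\{x,x^+\}+\Z$ if $n=0$. If $n\geqslant1$, any other arc to a puncture
gives a point of $\Omega$ between any two consecutive fixed points. If
$n=0$, so do the two orientations of an arc joining the two spikes of the
connected surface $S-\gamma_x$. The hypotheses of Theorem~\ref{T:stab} are
therefore satisfied. Finally, $T_\partial$ is cofinal because it acts as a
unit translation. \hfill$\Box$

\medskip

The second step is capping a boundary component. Say that a positive cone
of $\Mod(\Sigma^1_{g,n})$ is \emph{good} if it is finitely generated, the
twist $T_\partial$ is cofinal, and the least element acts nontrivially on
$H_1(\Sigma^1_{g,n};\Z)$.

Denote the boundary components of $\Sigma^2_{g,n}$ by $\partial_1$ and
$\partial_2$. Gluing a disk to $\partial_2$ gives an exact sequence
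$$1\longrightarrow K\longrightarrow\Mod(\Sigma^2_{g,n})\longrightarrow
\Mod(\Sigma^1_{g,n})\longrightarrow1,$$
where the \emph{disk-pushing subgroup} $K$ is the fundamental group of the
unit tangent bundle of $\Sigma^1_{g,n}$, and the class of the fiber is
$T_{\partial_2}^{\pm1}$; see \cite[\S4.2.5]{FM}. The quotient
$K/\langle T_{\partial_2}\rangle$ is the point-pushing group
$\pi_1\Sigma^1_{g,n}$, and conjugation induces on its abelianization the
natural action of $\Mod(\Sigma^1_{g,n})$ on homology.

\begin{thm}\label{T:cap}
Suppose that $2g+n=2h\geqslant2$ and that $\Mod(\Sigma^1_{g,n})$ has a good
cone. For each $k\geqslant1$ prime to $2h-1$, the group
$\Mod(\Sigma^2_{g,n})$ has a finitely generated positive cone for which
$T_{\partial_1}T_{\partial_2}$ is cofinal, and $K$ is convex and isomorphic
to $(K_k,P_k)$ as an ordered group.

For $n=0$ and $k=1$, we can arrange that the least positive element is
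$(T_{\partial_1}T_\delta^{-1})^{\pm1}$, where the curve $\delta$ bounds a
subsurface $\Sigma^1_g$.
\end{thm}

\noindent{\bf Proof.} The unit tangent bundle is trivial, so there is an
isomorphism $K\cong K_k$ taking the class of the fiber to $\zeta^k$. We use
it to transport $P_k$ to $K$, and apply Theorem~\ref{T:kernel}. The central
element $T_{\partial_1}T_{\partial_2}$ is cofinal for the resulting
lexicographic ordering, because its image $T_\partial$ is cofinal in the
quotient.

For $n=0$ and $k=1$ we take the natural identification
$K=\widetilde\Gamma$. The image of $c$ in $K/\langle\zeta\rangle$ is a
product of commutators, so every $A_\chi$ fixes $c$. Hence the least
positive element is $c$. Up to conjugacy and inversion, this mapping class
pushes the disk, with the tangent framing, once around a simple closed
curve parallel to $\partial_1$. Such a push is realized by viewing a
neighborhood of the curve as a flat cylinder and giving a full turn to a
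middle band containing the disk. The result is a pair of opposite twists
about the two ends of the cylinder. One end is parallel to $\partial_1$,
and the other is a curve $\delta$ as in the statement. \hfill$\Box$

\medskip

We can now prove the theorem of the introduction.

\begin{thm}\label{T:main}
For $2g+n\geqslant2$, the group $\Mod(\Sigma^1_{g,n})$ has a good cone. If
$n$ is even, then $\Mod(\Sigma^2_{g,n})$ has a finitely generated positive
cone. If moreover $g\geqslant2$, each of these groups has infinitely many
finitely generated positive cones up to automorphism.
\end{thm}

\noindent{\bf Proof.} We start with $n=0$ and argue by induction on
$g\geqslant1$. For $g=1$ the surface $\Sigma'$ is an annulus, and its
mapping class group is generated by the twist about a curve which is
nonseparating in $\Sigma^1_1$. Theorem~\ref{T:cut} gives a cone whose least
element is this twist or its inverse, and which is therefore good.

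Suppose that $\Mod(\Sigma^1_g)$ has a good cone. Apply Theorem~\ref{T:cap}
with $k=1$, and then Theorem~\ref{T:cut} to
$\Sigma^2_g\subset\Sigma^1_{g+1}$. We obtain a finitely generated positive
cone of $\Mod(\Sigma^1_{g+1})$ for which $T_\partial$ is cofinal. Since
$\Mod(\Sigma^2_g)$ is convex, the least positive element is still
$(T_{\partial_1}T_\delta^{-1})^{\pm1}$. In $\Sigma^1_{g+1}$ the curve
$\delta$ is null-homologous, while $\partial_1$ is nonseparating. So this
element acts on homology as a nontrivial transvection, and the cone is
good.

Next we add punctures. In genus zero we start from
$\Mod(\Sigma^1_{0,2})\cong\Z$, whose two cones are good because the
generator exchanges the punctures. Theorem~\ref{T:cut} extends a good cone
of $\Mod(\Sigma^1_{g,n-1})$ to $\Mod(\Sigma^1_{g,n})$ without changing the
least element. The extension is good, since the inclusion of surfaces is
injective on $H_1$. This proves the first assertion, and the second follows
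from Theorem~\ref{T:cap}.

Now let $g\geqslant2$. The construction uses Theorem~\ref{T:cap} at least
once. In its last application we may take any $k$ prime to $2h-1$, because
the subsequent applications of Theorem~\ref{T:cut} only require finite
generation and cofinality. The corresponding subgroup $K$ is convex in the
final ordering. Convex subgroups form a chain, so by
Theorem~\ref{T:fuchsian} $K$ is the smallest nonabelian one. An
automorphism between two of our orderings therefore induces an isomorphism
of ordered groups $(K_k,P_k)\cong(K_{k'},P_{k'})$, which forces $k=k'$.
\hfill$\Box$

\medskip

Circular orderings are topologized in the same way as linear ones, by
agreement on finite subsets \cite{MR}.

\begin{cor}
For $g\geqslant2$, the group $\mathrm{Aut}^+(\pi_1\Sigma^0_g)$ has an
isolated circular ordering.
\end{cor}

\noindent{\bf Proof.} By the Dehn--Nielsen--Baer theorem, this group is
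$\overline G=G/\langle T_\partial\rangle$, where $G=\Mod(\Sigma^1_g)$; see
\cite[Ch.~8]{FM}. We use the standard correspondence \cite{Zheleva} between
circular orderings $\omega$ of $\overline G$ and ordered central extensions
of $\overline G$ by a cofinal copy of $\Z$. The extension $G_\omega$ is the
set $\Z\times\overline G$ with the product
$$(i,a)(j,b)=(i+j+f_\omega(a,b),ab),$$
where $f_\omega(a,b)\in\{0,1\}$ depends only on the restriction of $\omega$
to $\{1,a,ab\}$. Its positive elements are the nontrivial pairs $(i,a)$
with $i\geqslant0$.

A good cone $P$ of $G$ defines a circular ordering $\omega$ with
$G=G_\omega$. Take a finite presentation of $G$ whose generators include
$(1,1)$ and a generating set of the semigroup $P$. Checking its relations
in $G_\omega$ involves only finitely many values of $f_\omega$. So if
$\omega'$ is close enough to $\omega$, the same pairs satisfy the same
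relations in $G_{\omega'}$. This gives a homomorphism $G\to G_{\omega'}$
inducing the identity on $\Z$ and on $\overline G$, hence an isomorphism.
It sends the generators of $P$ to positive elements, so it preserves the
orderings. Therefore $\omega'=\omega$. \hfill$\Box$

\medskip

Some restriction on the surface is needed in Theorem~\ref{T:main}: the
groups $\Mod(\Sigma^2_{0,1})\cong\Z^2$ and $\Mod(\Sigma^3_0)\cong\Z^3$ have
no isolated orderings \cite{Sikora}. In positive genus, what stops our
argument is parity. A convex subgroup of an isolated ordering must carry an
isolated ordering itself, and $F_r\times\Z$ has none when $r$ is odd
\cite{MMRT}. So the disk-pushing subgroup of $\Mod(\Sigma^3_g)$, or of
$\Mod(\Sigma^2_{g,n})$ with $n$ odd, is never convex for an isolated
ordering.

\medskip

\noindent{\bf Question.} Let $g\geqslant1$. Does $\Mod(\Sigma^b_{g,n})$
have an isolated ordering when $b\geqslant3$, or when $b=2$ and $n$ is odd?

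\bigskip

\begin{small}
\begin{thebibliography}{99}

\bibitem{AABR} J. Alonso, Y. Antol\'{\i}n, J. Brum, C. Rivas,
\emph{On the geometry of positive cones in finitely generated groups},
arXiv:2001.10286.

\bibitem{BCG} I. Ba, A. Clay, T. Ghaswala, \emph{Rigidity of braid group
actions on $\R$ and of low-genus mapping class group actions on $S^1$},
Ann. Inst. Fourier, to appear; arXiv:2312.10727.

\bibitem{CG} A. Clay, T. Ghaswala, \emph{Cofinal elements and fractional
Dehn twist coefficients}, arXiv:2210.07044.

\bibitem{Dehornoy} P. Dehornoy, \emph{Monoids of $O$-type, subword
reversing, and ordered groups}, J. Group Theory 17 (2014).

\bibitem{DNR} B. Deroin, A. Navas, C. Rivas, \emph{Groups, orders, and
dynamics}, arXiv:1408.5805.

\bibitem{DD} T. Dubrovina, N. Dubrovin, \emph{On braid groups},
Sb. Math. 192 (2001).

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
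Princeton University Press, 2012.

\bibitem{HPW} S. Hensel, P. Przytycki, R. Webb, \emph{1-slim triangles and
uniform hyperbolicity for arc graphs and curve graphs},
J. Eur. Math. Soc. 17 (2015).

\bibitem{HKM} K. Honda, W. Kazez, G. Mati\'c, \emph{Right-veering
diffeomorphisms of compact surfaces with boundary},
Invent. Math. 169 (2007).

\bibitem{Ito1} T. Ito, \emph{Dehornoy-like left orderings and isolated left
orderings}, J. Algebra 374 (2013).

\bibitem{Ito2} T. Ito, \emph{Construction of isolated left orderings via
partially central cyclic amalgamation}, Tohoku Math. J. 68 (2016).

\bibitem{Ito3} T. Ito, \emph{Isolated orderings on amalgamated free
products}, Groups Geom. Dyn. 11 (2017).

\bibitem{MMRT} D. Malicet, K. Mann, C. Rivas, M. Triestino, \emph{Ping-pong
configurations and circular orders on free groups},
Groups Geom. Dyn. 13 (2019).

\bibitem{MR} K. Mann, C. Rivas, \emph{Group orderings, dynamics, and
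rigidity}, Ann. Inst. Fourier 68 (2018).

\bibitem{MW} K. Mann, M. Wolff, \emph{Rigidity of mapping class group
actions on $S^1$}, Geom. Topol. 24 (2020).

\bibitem{Matsumoto} S. Matsumoto, \emph{Dynamics of isolated left orders},
J. Math. Soc. Japan 72 (2020).

\bibitem{McShane} G. McShane, \emph{Simple geodesics and a series constant
over Teichm\"uller space}, Invent. Math. 132 (1998).

\bibitem{Navas} A. Navas, \emph{A remarkable family of left-ordered groups:
central extensions of Hecke groups}, J. Algebra 328 (2011).

\bibitem{NW} A. Navas, B. Wiest, \emph{Nielsen-Thurston orderings and the
space of braid orderings}, arXiv:0906.2605.

\bibitem{PR} L. Paris, D. Rolfsen, \emph{Geometric subgroups of mapping
class groups}, J. Reine Angew. Math. 521 (2000).

\bibitem{RW} C. Rourke, B. Wiest, \emph{Order automatic mapping class
groups}, Pacific J. Math. 194 (2000).

\bibitem{SW} H. Short, B. Wiest, \emph{Orderings of mapping class groups
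after Thurston}, Enseign. Math. 46 (2000).

\bibitem{Sikora} A. Sikora, \emph{Topology on the spaces of orderings of
groups}, Bull. London Math. Soc. 36 (2004).

\bibitem{Su} H. L. Su, \emph{Finitely generated positive cones in
$F_n\times\Z$}, arXiv:2608.31103.

\bibitem{Zheleva} S. Zheleva, \emph{Cyclically ordered groups},
Siberian Math. J. 17 (1976).

\end{thebibliography}
\end{small}

\end{document}
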